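\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PR}{\mathcal{P}_{\mathcal{R}}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Acoustically driven dark matter freeze-out for general spectra and non-linear waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate analytically how small scale density perturbations change the abundance of thermal dark matter. The complete term linear in an arbitrary curvature power spectrum is obtained at all wavelengths, including gravitational back-reaction. When the Boltzmann factor cannot be expanded, we work at leading order in $1/x_f=T_f/m$ and prove upper and lower bounds for any stationary temperature fluctuation. The bounds show that the abundance is enhanced, and they coincide for fast oscillations. For a linear plane wave of amplitude $0.2$ they reproduce the $\sim10\,\%$ increase in the required cross section previously found numerically. At short wavelengths, however, this wave forms shocks before freeze-out. We show that the s-wave increase is then below $5\,\%$ for waves entering the sound horizon at $T\geq m$, and that it falls as $k^{-2}$ with a coefficient independent of the primordial amplitude.
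\end{abstract}

\maketitle

\section{Introduction}

Sound waves in the early universe modulate the Boltzmann factor of a heavy particle, and so change its abundance even after spatial averaging. This ``acoustically driven freeze-out'' was identified in leptogenesis~\cite{HJT,Baldes}. Baldes and Jinno applied it to thermal dark matter (DM)~\cite{BJ}. They integrated the Boltzmann equation numerically on a single linear standing wave, and found that a curvature amplitude $\R_i\sim0.2$ raises the required annihilation cross section by $\sim10\,\%$.

Three questions remain. First, no formula in terms of the power spectrum is available, a problem raised in Refs.~\cite{HJT,BJ}. Second, the mean effect starts at second order, so the linear solutions used so far omit terms of the same order. Third, large sound waves steepen into shocks~\cite{PT}, which Ref.~\cite{HJT} expected to strengthen the effect.

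Here we derive the complete second order result for any spectrum, Eq.~\eqref{eq:W}, and its main limits in closed form. We go beyond second order with the bounds of Eq.~\eqref{eq:bounds}. Finally we include shocks for planar waves and find the ceiling of Eq.~\eqref{eq:ceiling}. It replaces the short wavelength prediction of linear theory by a much smaller one.

Among related effects, the dilution of relics by the dissipation of sound was calculated in Refs.~\cite{Jeong,Nakama}, and recently applied to relic neutrinos in Ref.~\cite{Piccoli}. Neutron freeze-out was treated in Ref.~\cite{Inomata}, using products of linear perturbations and weighting each region by a conserved number, as we also do. For DM and large scale perturbations, see Ref.~\cite{Holst}. We use the Schr\"odinger form of the Boltzmann equation and matched asymptotics, which were developed for a homogeneous universe in Refs.~\cite{Bender,Morrison}.

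In Sec.~\ref{sec:pert} we find the temperature history of a fluid element to second order. In Sec.~\ref{sec:boltz} we expand the Boltzmann equation and relate the abundance to a scattering length. Sec.~\ref{sec:results} contains the results for general spectra, Sec.~\ref{sec:shocks} treats shocks, and Sec.~\ref{sec:conc} concludes. A consistency check and the longer derivations are in the appendices.

\section{Perturbations}
\label{sec:pert}

We take the bath to be a perfect radiation fluid with constant $g_*$, carrying adiabatic, growing mode, scalar perturbations. Let $x=m/T$, with $m$ the DM mass and $T$ the local temperature. We choose units in which the unperturbed Hubble rate is unity at $T=m$, so that $8\pi G\rho/3=x^{-4}$.

The Euler equation conserves the curl of $TU_\mu$, where $U_\mu$ is the fluid four-velocity. Until shocks form, $TU_\mu$ is therefore a gradient. Using its potential as the time coordinate, and comoving spatial coordinates, we have exactly
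\be
ds^2=-x^2dt^2+\gamma_{ij}\,dz^idz^j .
\label{eq:metric}
\ee
Without perturbations $x=t$, and $t$ is both the conformal time and the scale factor. We write $x=t+\chi$. The primordial curvature perturbation is defined by $\gamma_{ij}\to t^2e^{-2\R}\delta_{ij}$ as $t\to0$, and its variance is $\int d\ln k\,\PR(k)$.

The entropy of a fluid element, $dS\propto x^{-3}\sqrt\gamma\,d^3z$, is conserved. We denote the average with weight $dS$ by $\av{\dots}$. It commutes with time derivatives. It is also the average we need, since the total DM number divided by the total entropy is $\av{n_X/s}$.

The standard linear solution~\cite{PU,BJ} reads, in these variables,
\be
\chi_{\bf k}=-\R_{\bf k}\,t\,D(\varphi),\qquad
D=\cos\varphi-\frac{\sin\varphi}{\varphi},\qquad
\varphi=\omega t,\qquad \omega=\frac{k}{\sqrt3}\equiv\frac{1}{\bar x_H}.
\label{eq:linear}
\ee
As in Ref.~\cite{BJ}, $\bar x_H$ marks the time of sound horizon entry. The Newtonian gauge velocity has amplitude $\sqrt3\,\R_{\bf k}(\sin\varphi+2D/\varphi)$. The mean squared shear of the flow, $\Sigma^2=\Sigma_{ij}\Sigma^{ij}$, is $2k^2/3t^2$ times the mean squared velocity, so
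\be
\frac{t^4}{3}\av{\Sigma^2}=2\int d\ln k\;\PR\,(\varphi\sin\varphi+2D)^2 .
\label{eq:shear}
\ee

At second order only the mean $\av\chi$ is required, and it follows from averaged field equations of the type used in Ref.~\cite{Buchert}. Entropy conservation fixes the expansion scalar to be $3x'/x^2$, where a prime denotes $\partial_t$. The Raychaudhuri equation and the Hamiltonian constraint are then
\begin{align}
xx''-x'^2+1+\tfrac13x^4\Sigma^2&=\tfrac13x^3\nabla_\gamma^2x,\label{eq:ray}\\
x'^2&=1+\tfrac16x^4\big(\Sigma^2-{}^{(3)}\!R\big).\label{eq:ham}
\end{align}
Multiplied by $dS$, the right hand side of Eq.~\eqref{eq:ray} is a total derivative and averages to zero. To second order this leaves
\be
t\av\chi''-2\av\chi'=\av{\chi'^2-\chi\chi''}-\frac{t^4}{3}\av{\Sigma^2}.
\ee
We set $\av\chi=\int d\ln k\,\PR\,M(\varphi)/\omega$ and insert Eqs.~\eqref{eq:linear} and \eqref{eq:shear}, obtaining
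\be
\varphi\frac{d^2M}{d\varphi^2}-2\frac{dM}{d\varphi}
=\varphi^2-\sin^2\varphi-2(\varphi\sin\varphi+2D)^2 .
\label{eq:M}
\ee

The homogeneous solutions are $1$ and $\varphi^3$. The first is a shift of the time origin, and the second is fixed by Eq.~\eqref{eq:ham}. As $t\to0$ we have $t^2\,{}^{(3)}\!R\to e^{2\R}[4\nabla^2\R-2(\nabla\R)^2]$, with weight $dS\propto e^{-3\R}d^3z$. Integration by parts gives $t^2\av{{}^{(3)}\!R}\to2\av{(\nabla\R)^2}$, and hence $dM/d\varphi\to-\varphi^2/2$. The solution is $M=\varphi B$, that is
\be
\av\chi=t\int d\ln k\;\PR\,B(\varphi),\qquad
B=\frac12\sin^2\varphi+2D\,\frac{\sin\varphi}{\varphi}.
\label{eq:B}
\ee
To verify it, use $dD/d\varphi=-\sin\varphi-D/\varphi$ to find $dM/d\varphi=\varphi\sin\varphi\cos\varphi-\frac32\sin^2\varphi+2D^2$, and differentiate once more. An independent check is given in App.~\ref{app:check}.

\section{DM Boltzmann equation}
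\label{sec:boltz}

Following Ref.~\cite{BJ}, we keep the DM in kinetic equilibrium and take the thermally averaged cross section to be $\sigma_n/x^n$. The values $n=-1/2,\,0,\,1,\,2$ describe Sommerfeld enhanced, s-, p- and d-wave annihilation. Along a fluid worldline, with proper time $d\tau=x\,dt$, the yield $Y=n_X/s$ obeys
\be
Y'=f(x,Y)\equiv C(x)-\Gamma(x)Y^2,\qquad
\Gamma=\frac{\lambda}{x^{n+2}},\qquad C=\Gamma\,Y_{\rm eq}^2 .
\label{eq:boltz}
\ee
Here $\lambda=\sigma_ns(T=m)$ and $Y_{\rm eq}\propto g_Xx^2K_2(x)$, with $g_X$ the DM degrees-of-freedom. The perturbations enter only through $x(t)$.

Let $Y_0(t)$ be the unperturbed solution. We define the freeze-out point through its final value,
\be
Y_0^\infty=(n+1)\,x_f^{\,n+1}/\lambda ,
\ee
and use $x_f=25$, typical of TeV scale DM, in examples. Since $\lambda Y_0^\infty$ depends only on the product $\lambda g_X$, a small change $\delta Y$ in the final yield is compensated by
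\be
\frac{\delta\sigma_n}{\sigma_n}=\frac{1}{1-\mu}\frac{\delta Y}{Y},\qquad
\mu\equiv\frac{\partial\ln Y_0^\infty}{\partial\ln g_X}\simeq\frac{n+1}{x_f}.
\ee

We use two expansions of Eq.~\eqref{eq:boltz}. The first is in powers of $\chi$, at any $x_f$. With $E(t)=\exp(-2\int_t^\infty\Gamma Y_0\,dt)$, the first two corrections to $Y_0$ satisfy
\be
(EY_1)'=Ef_x\chi,\qquad
(EY_2)'=E\left[\tfrac12f_{xx}\chi^2-2\Gamma_xY_0\,\chi Y_1-\Gamma Y_1^2\right].
\label{eq:Y12}
\ee
Subscripts $x$ denote partial derivatives, evaluated at $x=t$ and $Y=Y_0$.

The second expansion is in $1/x_f$. We hold $\omega$ and $x_f\delta_T$ fixed, where $\delta_T=\delta T/T$, and so retain all orders in the modulation of the Boltzmann factor. Define $x_*$ by $\Gamma(x_*)Y_{\rm eq}(x_*)=1$, and set
\be
u=t-x_*,\qquad y=\Gamma(x_*)Y,\qquad \xi=-\chi\simeq x_f\delta_T .
\ee
The mean of $\delta_T$ is of second order, so $\av\xi=0$ in this limit. For $u=\mathcal O(1)$ the power laws in Eq.~\eqref{eq:boltz} are constant up to $\mathcal O(1/x_f)$, and
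\be
y'=V-y^2,\qquad V(u)=e^{-2u+2\xi(u)} .
\label{eq:inner}
\ee
Substituting $y=\psi'/\psi$ gives $\psi''=V\psi$. Early equilibrium selects the solution which decays as $u\to-\infty$. We normalize it so that $\psi\to u-\ell$ as $u\to+\infty$. Thus $\ell$ is the scattering length of the potential $V$.

At large $u$ we have $1/y=u-\ell$. Inverse annihilations are then negligible and $(1/Y)'=\Gamma(x)$. Matching gives
\be
\frac{1}{Y^\infty}=\int_{x_*+\ell}^\infty\Gamma(t-\xi)\,dt\;\big[1+\mathcal O(x_f^{-2})\big].
\label{eq:match}
\ee
For $\xi=0$ the solution is $\psi_0=K_0(e^{-u})$, with $\ell_0=\gamma_E-\ln2$, so that $x_f=x_*+\ell_0+\mathcal O(1/x_f)$. The $\xi$ in the integrand of Eq.~\eqref{eq:match} changes the mean yield only at $\mathcal O(x_f^{-2})$, because the linear term averages out. Entropy production is of the same order. Therefore
\be
\frac{\delta\sigma_n}{\sigma_n}=\frac{n+1}{x_f}\av\Delta+\mathcal O(x_f^{-2}),
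\qquad \Delta\equiv\ell-\ell_0 .
\label{eq:master}
\ee
The shift $\Delta$ does not depend on $n$. The factor $n+1$ explains the stronger response of higher partial waves seen in Ref.~\cite{BJ}.

We will need the following probability density and its Fourier transform, which follows from Eq.~\eqref{eq:mellin}:
\be
p(u)=2e^{-2u}\psi_0^2(u),\qquad
\hat p(\nu)=\int p\,e^{i\nu u}du=2^{-i\nu}\,\frac{\Gamma_E(1-i\nu/2)^4}{\Gamma_E(2-i\nu)} .
\label{eq:p}
\ee
Here $\Gamma_E$ is Euler's gamma function. The density $p$ has mean $\ell_0+1$ and unit variance.

\section{Results}
\label{sec:results}

\emph{Second order, all wavelengths.} We integrate Eq.~\eqref{eq:Y12} and average, using Eq.~\eqref{eq:B} in $Y_1$ and Eq.~\eqref{eq:linear} in $Y_2$. The later dissipation of the waves multiplies the entropy by $1+\frac32\int d\ln k\,\PR$~\cite{Jeong,Nakama,BJ}. The change in the present abundance is thus
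\be
\frac{\delta Y}{Y}=\int d\ln k\;\PR(k)\left[W(\omega)-\frac32\right],
\label{eq:W}
\ee
where
\begin{align}
W&=\frac{1}{Y_0^\infty}\int_0^\infty dt\,E\left[tf_xB+\tfrac12t^2f_{xx}D^2+2(n+2)\Gamma Y_0DZ-\Gamma Z^2\right],\label{eq:Wexact}\\
Z(t)&=\frac{1}{E(t)}\int_0^td\tilde t\;\tilde t\,E\,f_x\,D .
\end{align}
These integrals involve only the unperturbed yield. No expansion in $1/x_f$ or in the wavelength has been made, and Gaussianity is not assumed.

The expansion requires $\int d\ln k\,\PR\,(1+\varphi_f^2)\ll1$, where $\varphi_f=\omega x_f$. The local cooling rate is then only weakly perturbed, and shocks have not formed by freeze-out. The integral in Eq.~\eqref{eq:W} runs over modes which are thermalized at a time $t_d\gg x_f$. Annihilations after $t_d$ carry a relative weight $(x_f/t_d)^{n+1}$, and we neglect the effect of the damping on them.

As $\omega\to0$ the bounded functions $B$ and $D$ vanish, so $W\to0$, as the separate universe argument demands. Three other regimes have closed forms, derived in App.~\ref{app:limits}.

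(i) For modes near the horizon, with $\varphi\equiv\varphi_f$ fixed and $x_f\gg1$, s-wave annihilation gives
\be
W=\varphi^2{\rm si}^2(\varphi)+\frac43\varphi\,{\rm si}(2\varphi)-\frac14+\frac{11}{12}\cos2\varphi
-\left(\frac\varphi2+\frac{2}{3\varphi}\right)\sin2\varphi+\frac{1-\cos2\varphi}{3\varphi^2},
\label{eq:long}
\ee
where ${\rm si}(\varphi)=-\int_\varphi^\infty dv\,\sin v/v$. A mode crossing the Hubble radius at freeze-out has $\varphi_f=1/\sqrt3$ and $W\simeq-0.65$. It lowers the abundance even before dilution is included.

(ii) For sub-horizon modes, with $\omega$ fixed and $x_f\gg1$,
\be
W=\frac{(n+1)x_f}{2}F(\omega)+\mathcal O(1),\qquad
F(\omega)=\frac{\omega^2}{2(1+\omega^2)}\left[1+8\omega^2\sum_{j=1}^\infty\frac{j}{(4j^2+\omega^2)^2}\right].
\label{eq:F}
\ee
We have omitted a term oscillating as $e^{2i\omega x_*}$, given in App.~\ref{app:limits}. It cancels for any spectrum that is smooth on the scale $\delta\omega\sim1/x_f$. The kernel behaves as $\omega^2/2$ at small $\omega$ and as $1-4/(3\omega^2)$ at large $\omega$, with $F(1)\simeq0.35$ and $F(2)\simeq0.72$. The enhancement therefore switches on when the wave oscillates within the duration of freeze-out, at $k/aH\sim x_f$.

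(iii) For $\omega\to\infty$ the next order is also simple,
\be
W=\frac{(n+1)x_f}{2}-\frac{(n+2)^2}{4}+\mathcal O(1/x_f).
\label{eq:short}
\ee
This gives $W-3/2\simeq4,\,10,\,21,\,32$ for $n=-1/2,\,0,\,1,\,2$.

These results quantify the competition with dilution for broad spectra, which was left open in Ref.~\cite{BJ}. For s-wave annihilation and a flat spectrum, one e-fold of modes with $\omega\gg1$ offsets about seven e-folds of modes far outside the horizon at freeze-out.

\emph{All orders in $x_f\delta_T$.} The benchmark $\R_i=0.2$ has $x_f\R_i=5$, and at short wavelengths lies well beyond second order. Let $\xi(u)$ be any bounded, stationary random process with zero mean. Stationarity describes sub-horizon sound whose temporal phases at freeze-out are mixed, as happens for a smooth spectrum. We assume nothing about the origin of the sound, which may be non-Gaussian or contain shocks. In App.~\ref{app:bounds} we prove
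\be
0\;\leq\;\frac12\av{\ln\int_0^\infty2e^{-2u}e^{2\xi(u)}du}
\;\leq\;\av\Delta\;\leq\;
\frac12\av{\ln\int_{-\infty}^\infty p(u)\,e^{2\xi(u)}du}
\;\leq\;\frac12\ln\av{e^{2\xi}} .
\label{eq:bounds}
\ee
The first inequality is strict unless $\xi$ is constant in time. Stationary sound therefore always raises the required cross section at leading order in $1/x_f$. The decreases found in Ref.~\cite{BJ} at particular wavelengths are consistent with this, since a single standing wave has a fixed temporal phase.

The two inner bounds are time averages of the same quantity over windows of unit duration. For slow oscillations both tend to zero. For fast oscillations the ergodic theorem makes them converge to the same value, so that
\be
\av\Delta\to\frac12\av{\ln\overline{e^{2\xi}}},
\label{eq:fast}
\ee
where the bar is the time average along a worldline. For Gaussian fluctuations, truncated far in the tails, the last bound in Eq.~\eqref{eq:bounds} reads $\delta\sigma_n/\sigma_n\leq(n+1)x_f\av{\delta_T^2}$. It is attained for fast oscillations with a continuous spectrum, since time and ensemble averages then agree.

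The linear wave of Ref.~\cite{BJ} has $\delta_T=\R_i\cos\delta\cos\varphi$ inside the horizon, where $\delta=kz$. Averaging its temporal phase and applying Eq.~\eqref{eq:fast}, we find the short wavelength plateau
\be
\frac{\delta\sigma_n}{\sigma_n}=\frac{n+1}{2x_f}\int_0^{2\pi}\frac{d\delta}{2\pi}\,\ln I_0(2x_f\R_i\cos\delta).
\label{eq:plateau}
\ee
For $\R_i=0.2$ the integral is $\simeq4.7$. This gives $9\,\%$ for s-wave annihilation, in agreement with the $\sim10\,\%$ reported there.

\section{Shocks and entropy production}
\label{sec:shocks}

Equation~\eqref{eq:plateau} assumes that the wave is still sinusoidal at freeze-out. Steepening is controlled by $\R_i\varphi_f=x_f\R_i/\bar x_H$, which stays finite in our limit. It must therefore be kept at leading order.

Inside the horizon the fluid evolves as in flat space, after a Weyl rescaling. For planar flow with rapidity $\kappa$, let $\theta=\ln(1+\delta_T)$ and $c_s=1/\sqrt3$. The Riemann invariants $\theta_\pm=(\theta\pm c_s\kappa)/2$ travel at speeds
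\be
\pm c_s+(1-c_s^2)\kappa=\pm c_s(1+2\theta_\pm-2\theta_\mp),
\ee
to first order. The counter-propagating wave averages out over a period, and each wave obeys its own Burgers equation. This is the standard weakly non-linear reduction, which remains valid for weak shocks~\cite{DM,PT}. For the standing wave it reads
\be
\theta=\Theta(\varphi-\delta,\varphi)+\Theta(\varphi+\delta,\varphi),\qquad
\partial_\varphi\Theta=2\Theta\,\partial_\vartheta\Theta,\qquad
\Theta(\vartheta,0)=\frac{\R_i}{2}\cos\vartheta .
\ee

Along a characteristic, the slope $P=\partial_\vartheta\Theta$ obeys $dP/d\varphi=2P^2$, so $P=P_0/(1-2P_0\varphi)$. Shocks form at $\varphi=1/\R_i$, in agreement with Ref.~\cite{PT}. For $\R_i=0.2$ this precedes freeze-out whenever $\bar x_H<5$. The entropy produced while the DM is still in equilibrium does not dilute the relic. Its effect is to weaken the wave.

Shocks are upward jumps in $\vartheta$, and every other point lies on a characteristic with $P_0\geq-\R_i/2$. This gives Oleinik's one-sided bound~\cite{Oleinik}, here in the form $P\geq-\R_i/[2(1+\R_i\varphi)]$. By the maximum principle it also holds with viscosity. At freeze-out, the profile $X(\vartheta)=2x_f\Theta(\vartheta,\varphi_f)$ is thus $2\pi$-periodic, has zero mean, and satisfies
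\be
\frac{dX}{d\vartheta}\geq-b,\qquad b=\left(\frac{1}{\bar x_H}+\frac{1}{x_f\R_i}\right)^{-1}<\bar x_H .
\label{eq:b}
\ee
The profile changes only by $\mathcal O(1/x_f)$ during freeze-out, so $2\xi=X(\varphi-\delta)+X(\varphi+\delta)$.

We first show that Eq.~\eqref{eq:b} implies
\be
c_0\equiv\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,e^{X}\leq\frac{\sinh\pi b}{\pi b}.
\label{eq:c0}
\ee
In each period, $X$ descends continuously through its whole range at a rate of at most $b$. Its distribution therefore has density at least $1/(2\pi b)$ on that range. Its increasing rearrangement $X^*(q)$, with $0\leq q\leq1$, then has slope at most $2\pi b$. Let $L(q)=2\pi b(q-\frac12)$. The difference $L-X^*$ is non-decreasing and has zero mean. By convexity,
\be
\int_0^1\big(e^{L}-e^{X^*}\big)dq\geq\int_0^1e^{X^*}(L-X^*)\,dq\geq0 ,
\ee
where the last step is Chebyshev's inequality for two non-decreasing functions. This proves Eq.~\eqref{eq:c0}.

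Now write $e^X=\sum_jc_je^{ij\vartheta}$, with $|c_j|\leq c_0$. The average over position $\delta$ is $\av{e^{2\xi}}=\sum_jc_j^2e^{2ij\varphi}$. For any constant $c$ it follows that
\be
\av{\int p(u)\,e^{2\xi(u+c)}du}\leq c_0^2\sum_{j=-\infty}^\infty|\hat p(2j\omega)| .
\ee
We choose $e^{2c}$ equal to the right hand side and average the variational bound of Eq.~\eqref{eq:trial}, which does not require stationarity. This gives $\av\Delta\leq c$. At leading order in $1/x_f$ we therefore have
\be
\frac{\delta\sigma_n}{\sigma_n}\leq\frac{n+1}{x_f}\left\{\ln\frac{\sinh\pi b}{\pi b}
+\frac12\ln\bigg[1+2\sum_{j=1}^\infty\big|\hat p(2j/\bar x_H)\big|\bigg]\right\}.
\label{eq:ceiling}
\ee
The sum converges exponentially, with $|\hat p(2)|\simeq0.216$ and $|\hat p(4)|\simeq0.014$. Table~\ref{tab:ceiling} evaluates the ceiling for the benchmark. With $b$ replaced by $\bar x_H$, the same proof applies to any planar profile of period $2\pi/k$, whatever its shape and whatever the value of $x_f\R_i$.

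\begin{table}[h]
\begin{tabular}{l|cccc}
\hline\hline
$\bar x_H$ & $1$ & $0.5$ & $0.3$ & $0.1$\\
$b$ & $0.83$ & $0.45$ & $0.28$ & $0.098$\\
Ceiling on $\delta\sigma_0/\sigma_0$ & $4.6\,\%$ & $1.3\,\%$ & $0.51\,\%$ & $0.063\,\%$\\
\hline\hline
\end{tabular}
\caption{Equation~\eqref{eq:ceiling} for s-wave annihilation, $\R_i=0.2$ and $x_f=25$. For a linear wave the effect would instead tend to $9\,\%$ as $\bar x_H\to0$.}
\label{tab:ceiling}
\end{table}

The ceiling is sharp at short wavelengths. As $\bar x_H\to0$, the profile becomes a sawtooth with $X$ uniform on $[-\pi\bar x_H,\pi\bar x_H]$. Then $\xi$ is small and fast, and Eq.~\eqref{eq:Delta2} gives $\av\Delta\to\av{\overline{\xi^2}}=\pi^2\bar x_H^2/6$. Hence
\be
\frac{\delta\sigma_n}{\sigma_n}\to\frac{\pi^2(n+1)}{6\,x_f}\,\bar x_H^2 ,
\label{eq:universal}
\ee
which is also the limit of Eq.~\eqref{eq:ceiling}. The primordial amplitude has dropped out.

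The DM has no memory of the period it spends in equilibrium. The corrections to Eq.~\eqref{eq:ceiling} are therefore set by the temperature variance left at freeze-out, rather than by $\R_i^2$. Averaged over a period, this variance is at most $\pi^2b^2/(6x_f^2)$, by the same convexity argument. It is below $2\times10^{-3}$ throughout Table~\ref{tab:ceiling}.

\section{Discussion and conclusions}
\label{sec:conc}

Acoustically driven DM freeze-out had been calculated numerically for a single linear wave. We have given the complete second order abundance for an arbitrary power spectrum. Modes crossing the Hubble radius at freeze-out lower the s-wave abundance. Modes shorter by a factor $\sim x_f$ raise it, with a coefficient enhanced by $x_f$. Beyond second order, the leading effect of any stationary fluctuation is positive and lies between two explicit bounds.

We have also shown that the $\sim10\,\%$ enhancement at short wavelengths does not survive the non-linear evolution of the plane wave. Shocks do make the temperature change abruptly, but they also limit its amplitude. The effect then falls as $k^{-2}$.

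Equations~\eqref{eq:master}, \eqref{eq:ceiling} and \eqref{eq:universal} hold at leading order in $1/x_f$. The size of the next term in Eqs.~\eqref{eq:W} and \eqref{eq:short} suggests relative corrections of about $20\,\%$ for s-wave annihilation at $x_f=25$, though this is an estimate and not a bound. We have assumed constant $g_*$ and kinetic equilibrium throughout. The ceiling is derived only for planar flow. For a three-dimensional shocked flow, Eq.~\eqref{eq:bounds} still applies, but the temperature statistics must be supplied by a separate hydrodynamic calculation. It would be interesting to carry this out, and to revisit leptogenesis with steepening included.

\appendix

\section{Self-consistency of the mean temperature}
\label{app:check}

We check Eq.~\eqref{eq:B} deep inside the horizon, using only conservation laws and the Friedmann equation. There the metric is homogeneous, with scale factor $a$ and conformal time $\eta$. Write $x=ae^{-\theta}$, and let $\av{\dots}_V$ be the volume average. We normalize $a$ so that $\av\theta_V=0$. For a smooth spectrum, $\av{\theta^2}_V=\epsilon\equiv\frac12\int d\ln k\,\PR$, and the velocity has $\av{v^2}_V=3\epsilon$. The comoving entropy and energy are
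\be
\mathcal S=\av{e^{3\theta}(1+\tfrac12v^2)}_V=1+6\epsilon,\qquad
\mathcal E=\av{e^{4\theta}(1+\tfrac43v^2)}_V=1+12\epsilon ,
\ee
and $da/d\eta=\sqrt{\mathcal E}$. By Eq.~\eqref{eq:metric}, $dt\,dS$ is $x^{-4}$ times the invariant four-volume element. For a slowly varying test function $g$ of compact support, we thus have
\be
\int dt\av{g(x)}=\frac{1}{\mathcal S\sqrt{\mathcal E}}\int da\av{e^{4\theta}g(ae^{-\theta})}_V
=\frac{\av{e^{5\theta}}_V}{\mathcal S\sqrt{\mathcal E}}\int g\,dx
=\left(1+\frac\epsilon2\right)\int g\,dx .
\ee
In the comoving calculation, $B$ and $D^2$ average to $1/4$ and $1/2$. The same quantity is then $\int dt\,[g+\frac\epsilon2(tg'+t^2g'')]=(1+\frac\epsilon2)\int g\,dt$. The two results agree.

\section{Bounds on the scattering length}
\label{app:bounds}

We use the minimum principle for a scattering length~\cite{SR}. Consider a trial function $\phi$ which vanishes at $-\infty$. At $+\infty$, let $\phi-(u-\beta)$ and its derivative decay exponentially, for some constant $\beta$. Define
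\be
A_V[\phi]=2\beta+\lim_{U\to\infty}\left[\int_{-\infty}^U(\phi'^2+V\phi^2)\,du-U\right].
\ee
For the true solution the integral equals $\psi\psi'\to U-\ell$. Writing $\phi=\psi+h$, the cross term is $2\psi'h\to2(\ell-\beta)$. Hence
\be
A_V[\phi]=\ell+\int(h'^2+Vh^2)\,du\geq\ell .
\label{eq:var}
\ee

Introduce the bounded, continuous, stationary processes
\be
\Lambda_+(c)=\frac12\ln\int p(u)\,e^{2\xi(u+c)}du,\qquad
\Lambda_-(c)=\frac12\ln\int_0^\infty2e^{-2u}e^{2\xi(u+c)}du .
\ee
They satisfy
\be
e^{2(\Lambda_+-c)}=2\int V(u)\,\psi_0^2(u-c)\,du,\qquad
e^{2(\Lambda_--c)}=2\int_c^\infty V\,du .
\label{eq:mono}
\ee
Both expressions decrease strictly with $c$, because $\psi_0$ is increasing and $V>0$. For each $r$, the equation $c-\Lambda_\pm(c)=r$ therefore has a unique root $c_\pm(r)$. By stationarity,
\be
{\rm Prob}[c_\pm(r)\leq c]={\rm Prob}[c-\Lambda_\pm(c)\geq r]={\rm Prob}[r+\Lambda_\pm(0)\leq c].
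\ee
It follows that
\be
\av{c_\pm(r)}=r+\av{\Lambda_\pm}.
\label{eq:cross}
\ee

For the upper bound, take $\phi=\psi_0(u-c)$. This solves the problem with potential $e^{-2(u-c)}$, whose scattering length is $\ell_0+c$. Equation~\eqref{eq:var} then gives, for every history $\xi$ and every $c$,
\be
\Delta\leq c+\frac12\left[e^{-2c}\int p(u)\,e^{2\xi(u+c)}du-1\right].
\label{eq:trial}
\ee
The bracket vanishes at $c=c_+(0)$. Equation~\eqref{eq:cross} now yields $\av\Delta\leq\av{\Lambda_+}$.

For the lower bound, change variable through $u=c_-(r)$. By Eq.~\eqref{eq:mono}, $V\,du=e^{-2r}dr$. The Jacobian $J=du/dr=e^{2\Lambda_--2\xi}$ is bounded above and away from zero, and $\av J=1$ by Eq.~\eqref{eq:cross}. For $g(r)=\psi(c_-(r))$ we have, as $U\to\infty$,
\be
\int_{-\infty}^U\left[\frac1J\left(\frac{dg}{dr}\right)^2+e^{-2r}g^2\right]dr=c_-(U)-\ell+o(1).
\label{eq:energy}
\ee
The error is uniform over histories because $\xi$ is bounded. The mean $\phi(r)=\av{g(r)}$ is an admissible trial function, with $\beta=\av\ell-\av{\Lambda_-}$. The Cauchy--Schwarz inequality gives
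\be
\av{\frac1J\left(\frac{dg}{dr}\right)^2}\geq\frac{1}{\av J}\left(\frac{d\phi}{dr}\right)^2,\qquad \av{g^2}\geq\phi^2 .
\ee
The average of Eq.~\eqref{eq:energy} thus shows that $A_{V_0}[\phi]\leq\beta$ for the unperturbed potential $V_0=e^{-2r}$. By Eq.~\eqref{eq:var}, $\ell_0\leq\beta$, which is $\av\Delta\geq\av{\Lambda_-}$.

The first and last inequalities in Eq.~\eqref{eq:bounds} are Jensen's inequality, applied to the time integral and to the ensemble average respectively.

\section{Closed forms for $W$}
\label{app:limits}

\emph{(i) Horizon scale modes.} At fixed $\varphi_f$ and large $x_f$, the local cooling rate is constant across the freeze-out window. It enters the freeze-out value of $x$ only through its logarithm, which is a relative $\mathcal O(1/x_f)$ effect. Hence $1/Y^\infty=\int_{t_f}^\infty\Gamma(t+\chi)\,dt$, where $x(t_f)=x_f$. To second order, $t_f=x_f-\chi+\chi\chi'$, and
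\be
\frac{1}{Y^\infty}-\frac{1}{Y_0^\infty}
=\left[\Gamma(\chi-\chi\chi')+\tfrac12\Gamma_x\chi^2\right]_{t=x_f}
+\int_{x_f}^\infty\left(\Gamma_x\chi+\tfrac12\Gamma_{xx}\chi^2\right)dt .
\ee
Let $\{g\}=(n+1)\varphi_f^{n+1}\int_{\varphi_f}^\infty g\,\varphi^{-n-2}d\varphi$. Inverting and averaging, we find $W=J_1^2-J_2$ for any $n>-1$, where
\begin{align}
J_1&=(n+1)D-(n+2)\{D\},\\
J_2&=(n+1)\left(B+\varphi D\sin\varphi-\frac{n+2}{2}D^2\right)-(n+2)\{B\}+\frac{(n+2)(n+3)}{2}\{D^2\}.
\end{align}
Terms outside braces are evaluated at $\varphi=\varphi_f$. For $n=0$, integration by parts gives $J_1=-\varphi\,{\rm si}(\varphi)$ and
\be
\{3D^2-2B\}=1-\frac23\cos2\varphi-\frac{4\sin2\varphi}{3\varphi}+\frac{7(1-\cos2\varphi)}{6\varphi^2}-\frac43\varphi\,{\rm si}(2\varphi).
\ee
Substitution yields Eq.~\eqref{eq:long}.

\emph{(ii) Sub-horizon modes.} Let $w=\psi_0^2(y-\psi_0'/\psi_0)$, which runs from $0$ at $u=-\infty$ to $\Delta$ at $u=+\infty$. Equation~\eqref{eq:inner} becomes $w'=\frac12p\,(e^{2\xi}-1)-w^2/\psi_0^2$. Iterating once,
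\be
\Delta=\int p\,(\xi+\xi^2)\,du-\int\frac{du}{\psi_0^2}\left(\int_{-\infty}^up\,\xi\,dv\right)^2+\mathcal O(\xi^3).
\label{eq:Delta2}
\ee
We insert $\xi_{\bf k}=x_f\R_{\bf k}\cos\omega(x_*+u)$ and use Eq.~\eqref{eq:master}. With $Q(u)=\int_{-\infty}^up\,e^{i\omega v}dv$, the leading term is $W=\frac12(n+1)x_f[F+{\rm Re}(Ge^{2i\omega x_*})]$, where
\be
F=1-\int\frac{|Q|^2}{\psi_0^2}\,du,\qquad G=\hat p(2\omega)-\int\frac{Q^2}{\psi_0^2}\,du .
\ee
The function $G$ is smooth and independent of $x_f$. Its contribution to a smooth spectrum vanishes at large $x_f$ by the Riemann--Lebesgue lemma.

To evaluate $F$, write $|Q|^2$ as an ordered double integral and perform the $u$ integral first. The Bessel Wronskian gives $\int_v^\infty du/\psi_0^2=I_0(e^{-v})/K_0(e^{-v})$. Denoting the two values of $e^{-v}$ by $z$ and $qz$, we obtain
\be
1-F=8\int_0^1dq\,q\cos(\omega\ln q)\int_0^\infty dz\,z^3K_0^2(z)\,I_0(qz)K_0(qz).
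\ee
We use the Mellin transforms of Ref.~\cite{GR}, Sec.~6.576, the second in inverted form:
\begin{align}
\int_0^\infty z^{2\alpha+1}K_0^2(z)\,dz&=\frac{\sqrt\pi\,\Gamma_E(\alpha+1)^3}{4\,\Gamma_E(\alpha+3/2)},\label{eq:mellin}\\
I_0(z)K_0(z)&=\int\frac{d\alpha}{2\pi i}\,z^{2\alpha-2}\,\frac{\Gamma_E(1-\alpha)^2\,\Gamma_E(\alpha-1/2)}{2\sqrt\pi\,\Gamma_E(\alpha)} .
\end{align}
The contour runs upwards with $1/2<{\rm Re}\,\alpha<1$, and all integrals converge absolutely. The $q$ integral equals $2\alpha/(4\alpha^2+\omega^2)$. The reflection formula then gives
\be
1-F=\int\frac{d\alpha}{2\pi i}\,\frac{\pi^2}{\sin^2\pi\alpha}\,\frac{8\alpha^4}{(4\alpha^2-1)(4\alpha^2+\omega^2)} .
\ee
The rational factor equals
\be
\frac12+\frac{1}{2(1+\omega^2)}\left[\frac{1}{4\alpha^2-1}-\frac{\omega^4}{4\alpha^2+\omega^2}\right].
\ee
The constant contributes $1/2$, since $\pi^2/\sin^2\pi\alpha$ has primitive $-\pi\cot\pi\alpha$. For the rest we close the contour to the right, around the double poles at $\alpha=j\geq1$:
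\be
1-F=\frac12+\frac{1}{2(1+\omega^2)}\sum_{j=1}^\infty\left[\frac{8j}{(4j^2-1)^2}-\frac{8j\,\omega^4}{(4j^2+\omega^2)^2}\right].
\ee
The first sum telescopes to $1$, and Eq.~\eqref{eq:F} follows. As a check, expanding Eq.~\eqref{eq:bounds} to second order requires $\omega^2/(4+\omega^2)\leq F\leq1-|\hat p(\omega)|^2$. At $\omega=1$ this reads $0.20\leq0.35\leq0.60$.

\emph{(iii) Short modes.} As $\omega\to\infty$, we have $Z\to0$, while $B$ and $D^2$ average to $1/4$ and $1/2$. Equation~\eqref{eq:Wexact} becomes
\be
W=\frac{1}{4Y_0^\infty}\int dt\,E\left[(t\partial_t)^2C-(n+2)^2\,\Gamma Y_0^2\right].
\label{eq:Winf}
\ee
Since $C\propto g_X^2$, first order perturbation theory gives $\int EC\,dt=\mu Y_0^\infty/2$. The identity $(EY_0)'=E(C+\Gamma Y_0^2)$ then gives $\int E\,\Gamma Y_0^2\,dt=(1-\mu/2)Y_0^\infty$. The second term of Eq.~\eqref{eq:Winf} is therefore $-(n+2)^2/4+\mathcal O(1/x_f)$.

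For the first term, $C\propto t^{1-n}e^{-2t}[1+\mathcal O(1/t)]$ implies $(t\partial_t)^2C=[4t^2+(4n-6)t+\mathcal O(1)]\,C$. The normalized weight $EC$ tends to $p(u)$, so its mean is at $t=x_f+1+\mathcal O(1/x_f)$ and its variance is $\mathcal O(1)$. Finally, $\Gamma Y_{\rm eq}\propto g_Xx^{-n-1/2}e^{-x}$ and the definition of $x_*$ give $\mu=(n+1)/(x_f+n+\frac12)$, with relative error $\mathcal O(x_f^{-2})$. The first term is thus
\be
\frac\mu8\left[4(x_f+1)^2+(4n-6)x_f+\mathcal O(1)\right]=\frac{(n+1)x_f}{2}+\mathcal O(1/x_f),
\ee
which completes the derivation of Eq.~\eqref{eq:short}.

\end{document}
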